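\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\res}{\operatorname*{Res}_{s=1}}

\title[An exponential bias toward $D_4$]{An Exponential Bias Toward $D_4$ Quartic Extensions of Number Fields of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over $\Q$, only about one quartic field in six has Galois group $D_4$. We show that over every totally real or CM field $F$ of large degree $d$ with $\log\log|D_F|\le cd$, all but an exponentially small proportion of quartic extensions have Galois group $D_4$. This bias comes from the infinite places and is present even when the class number is odd. The condition on the discriminant is best possible up to the value of $c$. We determine the size of the bias for cyclotomic fields, and we give an unconditional lower bound for all number fields that is uniform in the degree.
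\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

A random polynomial of degree $n$ has Galois group $S_n$, but a random number field of degree $n$ need not. The difference first appears in degree $4$. By theorems of Bhargava \cite{Bh} and of Cohen, Diaz y Diaz, and Olivier \cite{CDO}, roughly 17\% of quartic fields ordered by discriminant have group $D_4$, and almost all others have group $S_4$. Friedrichsen and Keliher \cite{FK} asked how these proportions change when $\Q$ is replaced by a number field $F$.

Let $N_4^F(X;G)$ count the $F$-isomorphism classes of quartic extensions of $F$ whose normal closure has group $G$ and whose relative discriminant has norm less than $X$. Put
$$R(F)=\lim_{X\to\infty}\frac{N_4^F(X;D_4)}{N_4^F(X;S_4)}.$$
It is shown in \cite{FK} that $R(F)\gg(\log|D_F|)^{\log 2-\epsilon}$ for 100\% of quadratic fields, and that under GRH every field of degree $d$ satisfies
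\begin{equation}\label{FKbound}
R(F)\gg_d \frac{\#\Cl_F[2]-1}{(\log\log|D_F|)^d}.
\end{equation}
Keliher \cite{Ke} studied the analogous bias over function fields. In the bounds above the degree is fixed, and the bias comes from $2$-torsion in the class group. We let the degree grow and find a second, much stronger source of bias. Throughout, implied constants are absolute unless a subscript says otherwise.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every totally real or CM field $F$ of degree $d$ satisfies
$$R(F)\gg \kappa^d\,\frac{\#\Cl_F[2]}{(\log 10|D_F|)^{C}},$$
where $\kappa=1.04$ if $F$ is totally real and $\kappa=3/2$ if $F$ is CM.
\end{theorem}

Quartic extensions with group $C_4$, $V_4$, or $A_4$ have density zero (for $A_4$ this follows from the $2$-torsion bound of \cite{BST}). The proportion of quartic extensions that are not dihedral is therefore $1/(1+R(F))$, and we obtain the following.

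\begin{cor}\label{almostall}
There is an absolute constant $c>0$ with the following property. If $F$ is totally real or CM of degree $d$ and $\log\log 10|D_F|\le cd$, then a proportion $1-O(1.03^{-d})$ of the quartic extensions of $F$ have Galois group $D_4$.
\end{cor}

The hypothesis allows the discriminant to be doubly exponential in the degree. This is the true threshold, since at the same scale the bias can point exponentially the other way.

\begin{theorem}\label{sharp}
Let $d$ be a sufficiently large power of $2$. There are both a totally real field and a CM field $F$, cyclic of degree $d$, with
$$\log\log|D_F|\le 2d\qquad\text{and}\qquad R(F)\ll 0.9^d.$$
\end{theorem}

For cyclotomic fields our upper and lower bounds agree up to a power of the conductor.

\begin{theorem}\label{cyclo}
If $F=\Q(\zeta_m)$ with $m\ge3$, then
$$R(F)=6^{\varphi(m)/2}\cdot\#\Cl_F[2]\cdot m^{O(1)}.$$
\end{theorem}

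For instance, $\Q(\zeta_{2^s})$ has odd class number, so (\ref{FKbound}) says nothing about it. Yet its proportion of $S_4$ extensions is $6^{-2^{s-2}+O(s)}$.

Theorem \ref{main} is a special case of a bound for arbitrary number fields. Write $(r_1,r_2)$ for the signature of $F$, $\delta_F=|D_F|^{1/d}$ for its root discriminant, and $\Cl_F^+$ for its narrow class group. For $t\ge1$ let $\lambda(t)=\log\log\log(10^7t)$, so that $\lambda(t)>1$.

\begin{theorem}\label{general}
There is an absolute constant $C$ such that, for every number field $F$ and every subfield $k$ of index $e=[F:k]$,
$$R(F)\gg 1.04^{r_1}\Big(\frac94\Big)^{r_2}\,\frac{\#\Cl^+_F[2]}{B^{Ce}},\qquad\text{where } B=2^{r_2(k)}\,e\,\lambda(\delta_F)\log (10|D_k|).$$
\end{theorem}

Taking $k=\Q$ gives $R(F)\gg_d\#\Cl_F[2]\,\lambda(|D_F|)^{-Cd}$. This improves (\ref{FKbound}) from a double to a triple logarithm, needs no GRH, and remains nontrivial for odd class number. At the other extreme, the theorem gives an exponential bias over fields with a large totally real subfield, such as the division fields of an elliptic curve.

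Our last result says that the bias found in \cite{FK} over a typical quadratic field passes to its extensions, and grows exponentially along the way.

\begin{theorem}\label{inherit}
Let $\epsilon>0$. For 100\% of quadratic fields $k$ ordered by discriminant, every number field $F\supseteq k$ with $\delta_F\le\exp\exp\exp\sqrt{\log|D_k|}$ satisfies
$$R(F)\gg 1.04^{r_1}\Big(\frac94\Big)^{r_2}(\log|D_k|)^{\log2-\epsilon}.$$
\end{theorem}

In place of GRH we use the recently established zero-free half-plane for Dedekind zeta functions \cite{OAI,CT,Liu}; see \cite{FSW} for other applications. It supplies small prime ideals and short Euler products. It does not by itself give the bias, because an individual value $L(1,\chi)$ can be exponentially small in $d$. To deal with this we adapt two classical arguments from coding theory, the sphere-packing bound and Plotkin's bound \cite{Pl}. Our method does not decide the direction of the bias for totally complex fields of large degree without special subfields. We explain the obstacle at the end of the paper.

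Section 2 writes $R(F)$ as a sum over quadratic characters. Section 3 bounds this sum from below and from above. Theorems \ref{main}, \ref{general}, and \ref{inherit} are proved in Section 4, and Theorems \ref{sharp} and \ref{cyclo} in Section 5.

\section{Field Counting and Proof Strategy}

From now on $F$ has degree $d=r_1+2r_2$, the letter $\p$ denotes a prime ideal, and $D_{L/F}$ is the norm of the relative discriminant of $L/F$. Set $\mu(x)=1+x^2-x^3-x^4$. We need two counting theorems.

\begin{theorem}[Bhargava, Shankar, Wang \cite{BSW}]
For every number field $F$,
$$N_4^F(X;S_4)\sim \frac X2\,\res\zeta_F(s)\Big(\frac{10}{24}\Big)^{r_1}\Big(\frac1{24}\Big)^{r_2}\prod_\p\mu(1/N\p).$$
\end{theorem}

\begin{theorem}[Cohen, Diaz y Diaz, Olivier \cite{CDO}]
For every number field $F$,
$$N_4^F(X;D_4)\sim\frac X2\sum_{[L:F]=2}\frac{\res\zeta_L(s)}{2^{r_2(L)}D_{L/F}^2\,\zeta_L(2)}.$$
\end{theorem}

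The exponent $r_2(L)$ counts the complex places of $L$, not of $F$. It arises because the quadratic extensions of $L$ have density $2^{-r_2(L)}\res\zeta_L(s)/\zeta_L(2)$. The distinction is harmless in fixed degree, but it is essential here.

By a \emph{quadratic character} of $F$ we mean a continuous homomorphism $\chi=\prod_v\chi_v$ from the idele class group to $\{\pm1\}$, possibly trivial. Let $q(\chi)$ be the norm of its finite conductor, and let $j(\chi)$ be the number of real places $v$ with $\chi_v(-1)=-1$. We write $\chi(\p)$ for the value of $\chi_\p$ at a uniformizer if $\chi_\p$ is unramified, and put $\chi(\p)=0$ otherwise. If $\chi\neq1$ corresponds to $L/F$, then $D_{L/F}=q(\chi)$ and $r_2(L)=2r_2+j(\chi)$. Dividing the two asymptotics gives
\begin{equation}\label{ratio}
R(F)=\Big(\frac{12}5\Big)^{r_1}6^{r_2}\sum_{\chi\ne1}\frac{P(\chi)}{2^{j(\chi)}q(\chi)^2},
\qquad P(\chi)=\frac{L(1,\chi)}{\zeta_F(2)L(2,\chi)\prod_\p\mu(1/N\p)}.
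\end{equation}

We separate the part of $P(\chi)$ that depends on $\chi$. For $0\le x\le1/2$ let
$$a(x)=\log\frac{\mu(x)}{(1-x^2)\sqrt{1+x^2}},\qquad b(x)=\log\frac{1+x}{\sqrt{1+x^2}}.$$
Then $a(x)\ll x^2$, $0\le b(x)\le x$, and $b(x)=x+O(x^2)$. With primes ordered by norm, put
$$E(F)=\exp\Big(-\sum_\p a(1/N\p)\Big),\qquad S(\chi)=\sum_\p\chi(\p)\,b(1/N\p).$$

\begin{lemma}\label{local}
We have $0.614^d\le E(F)\le1$, and for $\chi\ne1$,
$$q(\chi)^{-1}E(F)e^{S(\chi)}\le P(\chi)\le e^{S(\chi)}.$$
\end{lemma}

\begin{proof}
With $x=1/N\p$, the Euler factor of $P(\chi)$ at $\p$ is
$$\frac{(1-x^2)(1-\chi(\p)x^2)}{(1-\chi(\p)x)\,\mu(x)}.$$
This equals $e^{-a(x)+\chi(\p)b(x)}$ if $\chi(\p)=\pm1$, and $e^{-a(x)}(1+x^2)^{-1/2}$ if $\chi(\p)=0$. Since $x\le(1+x^2)^{-1/2}\le1$, it remains to bound $E(F)$.

On $[0,1/2]$ we have $\mu(x)\ge1$ and $\mu'(x)\ge-x/2$, so
$$a'(x)\ge-\frac x2+\frac{2x}{1-x^2}-\frac{x}{1+x^2}\ge0.$$
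Thus $a$ is nonnegative and increasing. At most $d$ primes lie above each rational prime, so $E(\Q)^d\le E(F)\le1$. From $\prod_p(1+p^{-2})=15/\pi^2$ we get
$$\prod_p\mu(1/p)\le\frac{15}{\pi^2}\prod_{p\le7}\frac{\mu(1/p)}{1+p^{-2}}<1.22.$$
Hence $E(\Q)>6\sqrt{15}/(1.22\,\pi^3)>0.614$.
\end{proof}

We can now describe the strategy. The factor in front of the sum in (\ref{ratio}) is exponentially large, so we look for characters that do not cancel it. Such a character needs a small conductor. A totally real field has many of these, since ramification at the real places removes the obstruction coming from the units. We also need $j(\chi)$ not to be too large and $S(\chi)$ not to be too negative. We cannot arrange this for a given character, but it holds on average over the pairwise products in any large set of characters.

The analytic input is the following theorem. It was proved for $\Q$ and $\Q(\sqrt{-3})$ in \cite{OAI} and for all number fields in \cite{CT}. The main theorem of \cite{Liu} gives it with $7/8$ in place of $31/32$.

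\begin{theorem}[Cureton, Thorner; Liu]\label{QRH}
For every number field $K$, the function $\zeta_K(s)$ has no zeros with $\operatorname{Re}s>31/32$.
\end{theorem}

\section{Behavior of $L(1,\chi)$ in Small Families}

\subsection{Short Euler Products}

Let $\theta_K(x)=\sum_{N\p\le x}\log N\p$, the sum being over primes of $K$. We will often use Minkowski's bound in the form $[K:\Q]\ll\log3|D_K|$.

\begin{lemma}\label{PIT}
For every number field $K$ and every $x\ge2$,
$$\theta_K(x)=x+O(x^{0.99}\log3|D_K|).$$
\end{lemma}

\begin{proof}
Apply the explicit formula \cite[Theorem 7.1]{LO}, truncated at height $x$. Proper prime powers contribute $O([K:\Q]\sqrt x)$, so
$$\theta_K(x)=x-\sum_{|\operatorname{Im}\rho|<x}\frac{x^\rho}{\rho}+\sum_{|\rho|<1/2}\frac1\rho+O(\sqrt x\log3|D_K|),$$
where $\rho$ runs over the nontrivial zeros of $\zeta_K$. By \cite[Lemma 5.4]{LO}, the number of zeros with $|\operatorname{Im}\rho-t|\le1$ is $\ll\log(3|D_K|)\log(|t|+2)$. For $|\rho|<1/2$ we have $(x^\rho-1)/\rho\ll\sqrt x\log x$. By Theorem \ref{QRH}, the other zeros contribute $O(x^{31/32}(\log x)^2\log3|D_K|)$.
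\end{proof}

Write
$$T(y)=\sum_{N\p\le y}\frac1{N\p},\qquad y(Q)=(\log3Q)^{100},$$
where the sum is over primes of $F$. The first part of the next lemma is Littlewood's classical truncation of $L(1,\chi)$, with the dependence on $F$ made explicit.

\begin{lemma}\label{short}
Let $Q\ge|D_F|$.
\begin{enumerate}
\item If $\chi\ne1$ and $|D_F|q(\chi)\le Q$, then $S(\chi)=\sum_{N\p\le y(Q)}\chi(\p)b(1/N\p)+O(1)$.
\item If $2\le u\le v$, then $T(v)-T(u)=\log(\log v/\log u)+O(u^{-1/100}\log3|D_F|)$.
\item We have $T(y(Q))\ll d\,\lambda(Q^{1/d})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=y(Q)$. If $\chi$ corresponds to $L/F$, then $|D_L|\le Q^2$, and Lemma \ref{PIT} gives
$$\sum_{N\p\le x}\chi(\p)\log N\p=\theta_L(x)-\theta_F(x)+O(d\sqrt x)\ll x^{0.99}\log3Q.$$
By partial summation, $\sum_{N\p>y}\chi(\p)/N\p\ll1$. Also $\sum_{N\p>y}N\p^{-2}\ll d/y\ll1$. This proves (1). Part (2) follows from Lemma \ref{PIT} by partial summation.

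For (3), let $u=y(Q^{1/d})$, so that $u\le y\le d^{100}u$. Part (2) gives $T(y)-T(u)\ll d$, while $T(u)\le d\sum_{p\le u}1/p\ll d\,\lambda(Q^{1/d})$.
\end{proof}

\subsection{Averaging Over Pairs of Characters}

The next proposition is the key estimate. It assumes nothing about how the values of the characters are distributed.

\begin{prop}\label{pairs}
Let $A$ be a set of $n+1\ge2$ quadratic characters of $F$ with $q(\chi\chi')\le Z$ for all $\chi,\chi'\in A$. Put $y=y(|D_F|Z)$. Then
$$R(F)\gg\frac{n}{Z^3}\Big(\frac{6\sqrt2}{5}\Big)^{r_1}6^{r_2}\,E(F)\exp\Big(-\frac{r_1+T(y)}n\Big).$$
\end{prop}

\begin{proof}
Let $\langle\,\cdot\,\rangle$ denote the average of a function of $\psi=\chi\chi'$ over the $n(n+1)$ ordered pairs of distinct elements of $A$.

Let $\pi$ be a uniformizer at $\p$, and let $du$ be the Haar probability measure on $\OO_\p^\times$. Every quadratic character $\psi$, ramified or not, satisfies $\psi(\p)=\int\psi_\p(\pi u)\,du$. Therefore
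$$\sum_{\chi,\chi'\in A}(\chi\chi')(\p)=\int_{\OO_\p^\times}\Big(\sum_{\chi\in A}\chi_\p(\pi u)\Big)^2du\ge0.$$
Each of the $n+1$ diagonal terms equals $1$, so $\langle\psi(\p)\rangle\ge-1/n$. In the same way $\langle\psi_v(-1)\rangle\ge-1/n$ at each real place $v$. Since $0\le b(x)\le x$, Lemma \ref{short}(1) now gives
\begin{equation}\label{plotkin}
\langle S(\psi)\rangle\ge-\frac{T(y)}n-O(1),\qquad\langle j(\psi)\rangle\le\frac{r_1}2\Big(1+\frac1n\Big).
\end{equation}

Let $W(\psi)=2^{-j(\psi)}q(\psi)^{-2}P(\psi)$. Each $\psi\ne1$ arises from at most $n+1$ ordered pairs. By the inequality of arithmetic and geometric means and Lemma \ref{local},
$$\sum_{\psi\ne1}W(\psi)\ge n\langle W(\psi)\rangle\ge n\,Z^{-3}E(F)\,2^{-\langle j(\psi)\rangle}e^{\langle S(\psi)\rangle}.$$
Combining this with (\ref{ratio}) and (\ref{plotkin}) finishes the proof.
\end{proof}

\begin{cor}\label{usable}
There is an absolute constant $C_1\ge2$ with the following property. If $A$ and $Z$ are as in Proposition \ref{pairs} and $\#A\ge C_1\lambda(\delta_FZ^{1/d})$, then
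$$R(F)\gg1.04^{r_1}\Big(\frac94\Big)^{r_2}\frac{\#A}{Z^3}.$$
\end{cor}

\begin{proof}
If $C_1$ is large enough, Lemma \ref{short}(3) gives $(r_1+T(y))/n\le d/1000$. Now use $E(F)\ge0.614^d$ together with
$$\frac{6\sqrt2}5\cdot0.614\cdot e^{-0.001}>1.04,\qquad6\cdot0.614^2\cdot e^{-0.002}>\frac94.\qedhere$$
\end{proof}

\subsection{An Upper Bound}

Let $\sigma=1.99$. Put $\beta_\p=N\p^{-\sigma}$ if $\p\nmid2$, and $\beta_\p=4N\p^{1-2\sigma}$ if $\p\mid2$.

\begin{prop}\label{upper}
For every number field $F$, with $y_1=y(|D_F|)$,
$$R(F)\ll6^{d/2}e^{T(y_1)}\Big(\#\Cl_F^+[2]\prod_\p(1+\beta_\p)-1\Big).$$
\end{prop}

\begin{proof}
Let $\chi\ne1$ and $y=y(|D_F|q(\chi))$. Lemmas \ref{local} and \ref{short} give
$$P(\chi)\ll e^{T(y)}\ll e^{T(y_1)}\frac{\log y}{\log y_1}\ll e^{T(y_1)}q(\chi)^{0.01}.$$
Since $12/5<\sqrt6$, it suffices by (\ref{ratio}) to show that
\begin{equation}\label{charsum}
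\sum_\chi q(\chi)^{-\sigma}\le\#\Cl_F^+[2]\prod_\p(1+\beta_\p),
\end{equation}
where the sum includes the trivial character.

At most $\#\Cl_F^+[2]$ quadratic characters have a given restriction to $\prod_\p\OO_\p^\times$. If $\p\nmid2$, then $\OO_\p^\times$ has one character of order $2$, and its conductor is $\p$. If $\p\mid2$, every character of order $2$ has conductor $\p^i$ with $i\ge2$. There are at most $2N\p^{i/2}$ with this conductor, because $u^2\equiv1\pmod{\p^i}$ forces $u\equiv\pm1\pmod{\p^{\lceil i/2\rceil}}$. As $\sum_{i\ge2}2N\p^{i(1/2-\sigma)}\le\beta_\p$, we obtain (\ref{charsum}).
\end{proof}

\section{Proof of Main Theorem}

To apply Corollary \ref{usable} we need a large set of characters whose pairwise products have small conductor. The next lemma provides one. Its cost depends only on the number of complex places, and not on the degree or the class group.

\begin{lemma}\label{chars}
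Let $k$ be a number field, and let $\mathcal P$ be a nonempty set of odd primes of $k$ of norm at most $Y$. There is a set $A_k$ of at least $2^{-r_2(k)}\#\mathcal P$ quadratic characters of $k$ such that the product of any two of them has finite conductor dividing $\p\p'$ for some $\p,\p'\in\mathcal P$.
\end{lemma}

\begin{proof}
Let $V\subset k^\times/k^{\times2}$ be the group of classes with even valuation at every prime, and let $V^+$ be its subgroup of totally positive classes. The group $V$ is an extension of $\Cl_k[2]$ by $\OO_k^\times/\OO_k^{\times2}$, so it has order $2^{r_1(k)+r_2(k)}\#\Cl_k[2]$. Put $h=\#\Cl_k^+[2]$. The standard exact sequence
$$1\to V^+\to V\to\{\pm1\}^{r_1(k)}\to\Cl_k^+/(\Cl_k^+)^2\to\Cl_k/\Cl_k^2\to1$$
shows that $\#V^+=2^{r_2(k)}h$.

Let $U=\prod_\p\OO_\p^\times/\OO_\p^{\times2}$, and let $C_k$ be the idele class group. Localization maps $V^+$ to $U$, and there is an exact sequence of compact groups of exponent $2$,
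$$V^+\to U\to C_k/C_k^2\to\Cl_k^+/(\Cl_k^+)^2\to1.$$
Hence each character of $U$ that is trivial on $V^+$ comes from exactly $h$ quadratic characters of $k$.

For $\p\in\mathcal P$, view the quadratic residue symbol modulo $\p$ as a character $\eta_\p$ of $U$. By the pigeonhole principle there is a subset $\mathcal P'\subseteq\mathcal P$, of size at least $\#\mathcal P/\#V^+$, on which all the $\eta_\p$ induce the same character of $V^+$. Fix $\p_0\in\mathcal P'$. The characters $\eta_\p\eta_{\p_0}$ with $\p\in\mathcal P'$ are distinct and trivial on $V^+$. Let $A_k$ consist of all quadratic characters of $k$ that restrict to one of them. Then $\#A_k=h\,\#\mathcal P'\ge2^{-r_2(k)}\#\mathcal P$. The product of two elements of $A_k$ restricts on $U$ to some $\eta_\p\eta_{\p'}$, which gives the claim about conductors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Note that $B\ge2$. Let $Y=B^{C_0}$, where $C_0$ is a sufficiently large absolute constant. By Lemma \ref{PIT}, the set $\mathcal P$ of odd primes of $k$ of norm at most $Y$ satisfies
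$$\#\mathcal P\cdot\log Y\ge\theta_k(Y)-[k:\Q]\log2=Y-O(Y^{0.99}B)\ge Y/2.$$
Thus $\#\mathcal P\ge Y^{3/4}$. Let $A_k$ be the set given by Lemma \ref{chars}.

The homomorphism $\chi\mapsto\chi\circ N_{F/k}$ on quadratic characters has kernel of order at most $e$, since that kernel is dual to the Galois group of a subextension of $F/k$. So the image of $A_k$ has at least
$$Y^{3/4}/(2^{r_2(k)}e)\ge Y^{1/2}$$
elements. Multiply this image by all quadratic characters of $\Cl_F^+$, and call the resulting set $A$. Then
\begin{equation}\label{sizeA}
\#A\ge\max\big(Y^{1/2},\ \#\Cl_F^+[2]\big).
\end{equation}

A product of two elements of $A$ is unramified at all finite places except those above some $\p,\p'\in\mathcal P$. These places are odd, so the ramification is tame and the conductor divides $\p\p'\OO_F$. We may therefore take $Z=Y^{2e}$. Since $e\le d$,
$$\lambda(\delta_FZ^{1/d})\le\lambda(\delta_FY^2)\ll B+\log Y\ll Y^{1/4}.$$
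For large $C_0$, (\ref{sizeA}) shows that Corollary \ref{usable} applies. The theorem follows with $C=6C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{almostall}]
Apply Theorem \ref{general} with $k$ the maximal totally real subfield of $F$. Then $r_2(k)=0$, $e\le2$, and $B\ll(\log10|D_F|)^2$, which gives Theorem \ref{main}. If $C$ is the constant in that theorem, the corollary holds with $c=C^{-1}\log(1.04/1.03)$.
\end{proof}

For Theorem \ref{inherit} we use unramified characters. An extension $F$ of $k$ may contain every unramified quadratic extension of $k$, but it cannot exhaust an infinite class field tower. The following is a standard consequence of the Golod--Shafarevich inequality.

\begin{lemma}\label{GS}
Let $k$ be a quadratic field whose class group has $2$-rank $\rho\ge6$. Then the class group of every finite extension $F$ of $k$ has $2$-rank at least $\rho-2$.
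\end{lemma}

\begin{proof}
Let $G$ be the Galois group of the maximal everywhere unramified pro-$2$ extension of $k$. By Shafarevich's bound, $G$ has a minimal presentation with $\rho$ generators and at most $\rho+2$ relations. Let $I$ be the augmentation ideal of $\Lambda=\mathbb F_2[[G]]$. The Golod--Shafarevich inequality states that
$$\big(1-\rho t+(\rho+2)t^2\big)\sum_{i\ge0}\dim(I^i/I^{i+1})\,t^i\ge1$$
for every $t\in(0,1)$ at which the series converges; see \cite{Koch} for both results. At $t=1/(\rho-2)$ the first factor is $(6-\rho)/(\rho-2)^2\le0$, so the series diverges there.

The image $H$ of $\Gal(\overline F/F)$ in $G$ is open, and it is the Galois group of an unramified pro-$2$ extension of $F$. It is therefore generated by $s$ elements, where $s$ is the $2$-rank of $\Cl_F$. Since $\Lambda$ is free of rank $[G:H]$ over $\mathbb F_2[[H]]$, whose augmentation ideal lies in $I$,
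$$\dim\Lambda/I^{i+1}\le[G:H]\,(1+s+\dots+s^i).$$
If $s<\rho-2$, the series would converge at $1/(\rho-2)$. Hence $s\ge\rho-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inherit}]
We may assume $\epsilon<1/10$. By genus theory and the Hardy--Ramanujan theorem, 100\% of quadratic fields satisfy $\#\Cl_k[2]\ge(\log|D_k|)^{\log2-\epsilon}$. Take such a field with $|D_k|$ large, and let $A$ be the group of quadratic characters of $\Cl_F$. Lemma \ref{GS} gives $\#A\ge\#\Cl_k[2]/4$, whereas $\lambda(\delta_F)\ll\sqrt{\log|D_k|}$. Since $\log2-\epsilon>1/2$, Corollary \ref{usable} applies with $Z=1$.
\end{proof}

\section{Examples}

Theorem \ref{general} covers many familiar families that are neither totally real nor CM. Let $F$ be the splitting field of $x^m-2$, or the $m$-division field of a fixed elliptic curve over $\Q$. Then $F$ contains $\Q(\zeta_m)$, and both $d$ and $\delta_F$ are bounded by a fixed power of $m$ for large $m$. Taking $k$ to be the maximal real subfield of $\Q(\zeta_m)$ gives $e\log B=o(d)$. Hence $R(F)\ge(3/2-o(1))^d$ as $m\to\infty$.

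Cyclotomic fields have very few primes of small norm, and this lets us find the exact exponential rate.

\begin{proof}[Proof of Theorem \ref{cyclo}]
Here $d=\varphi(m)$, $r_1=0$, $\Cl_F^+=\Cl_F$, and $\log|D_F|\le d\log m$. A prime $\p\nmid m$ has $N\p\equiv1\pmod m$, and at most $d$ primes have a given norm. If $p\mid m$, write $m=p^im'$ with $p\nmid m'$. There are at most $\varphi(m')$ primes above $p$, each of norm greater than $m'$. Consequently, with $\omega(m)$ the number of prime factors of $m$,
$$T(y)\le1+\log y+\omega(m),\qquad\sum_\p N\p^{-\sigma}\ll1+\omega(m).$$
It follows that $E(F)$ and $\prod_\p(1+\beta_\p)$ are $m^{O(1)}$, as is $e^{T(y)}$ whenever $y=m^{O(1)}$.

Proposition \ref{upper} now gives the upper bound. For the lower bound, take the set $A$ from the proof of Theorem \ref{general}, with $k$ the maximal real subfield of $F$. It has $\#A\ge\max(2,\#\Cl_F[2])$ and $Z=m^{O(1)}$, so Proposition \ref{pairs} gives the result.
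\end{proof}

To reverse the bias, we construct fields with odd narrow class number and no small primes at all.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $z=4^d$, $y=z^{200}$, and $x=e^{300z}$. We will take $F$ to be the subfield of degree $d$ of $\Q(\zeta_\ell)$, for a suitable prime $\ell\equiv1\pmod d$ in $(x/2,x]$. Such a field is totally real if $\ell\equiv1\pmod{2d}$, and CM otherwise. It satisfies $\log3|D_F|\le300dz$. For large $d$ this gives $\log\log|D_F|\le2d$ and $y(|D_F|)\le y$.

The narrow class number of $F$ is odd. Indeed, its narrow Hilbert $2$-class field is a Galois $2$-extension of $\Q$ in which $\ell$ is the only ramified finite prime. The Galois group is generated by the conjugates of a cyclic inertia group, so its abelianization is cyclic. Being a $2$-group, it is then cyclic and equal to that inertia group. The class field is thus totally ramified at $\ell$ and equals $F$.

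We now choose $\ell$. Let $K=\Q(\zeta_d)$, which contains $i$ and $\sqrt2$. Consider the quadratic extensions
$$K(\zeta_{2d}),\qquad K(2^{1/4}),\qquad K(\sqrt p)\quad(p\le z\text{ an odd prime}),$$
and let $t\le z$ be their number. Each is Galois over $\Q$. Their compositum has degree $2^t$ over $K$, because $K(\sqrt p)$ is the only one ramified above $p$, and $K(2^{1/4})$ is not abelian over $\Q$. For a prime $p'\in(z,y]$, the field $K(\sqrt[d]{p'})$ is also Galois over $\Q$. It is totally ramified of degree $d$ over $K$ at the primes above $p'$, so it is linearly disjoint over $K$ from that compositum.

Let $M$ be the compositum of $K$, some of the $t$ quadratic extensions, and at most one field $K(\sqrt[d]{p'})$. By \cite[Proposition 6]{Se},
$$\frac{\log|D_M|}{[M:\Q]}\le\log[M:\Q]+\sum_{p\mid D_M}\log p\ll z.$$
Lemma \ref{PIT} therefore gives
\begin{equation}\label{split}
\sum_{\substack{x/2<\ell\le x\\ \ell\text{ splits completely in }M}}\log\ell=\frac{x}{2[M:\Q]}+O(x^{0.99}z).
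\end{equation}

Let $\mathcal L$ be the set of primes in $(x/2,x]$ that split completely in $K$, but not in $K(2^{1/4})$ or in any of the $K(\sqrt p)$. We also require them to split completely in $K(\zeta_{2d})$ in the totally real case, and not to do so in the CM case. Apply inclusion--exclusion to (\ref{split}). The total error is $O(2^tx^{0.99}z)=o(2^{-t}x/d)$ as $d\to\infty$. Hence
$$\sum_{\ell\in\mathcal L}\log\ell\sim\frac{x}{2^{t+1}},\qquad
\sum_{\substack{\ell\in\mathcal L\\ p'\text{ is a $d$th power mod }\ell}}\log\ell\sim\frac{x}{2^{t+1}d},$$
uniformly for primes $p'\in(z,y]$. The prime $p'$ splits completely in $F$ exactly when it is a $d$th power modulo $\ell$. Averaging over $\mathcal L$ with weight $\log\ell$, we find $\ell\in\mathcal L$ for which
\begin{equation}\label{fewsplit}
\sum_{\substack{z<p'\le y\\ p'\text{ splits completely in }F}}\frac d{p'}\ll\sum_{z<p'\le y}\frac1{p'}\ll1.
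\end{equation}

Fix this $\ell$. Every odd prime $p\le z$ is a nonsquare modulo $\ell$, so it is inert in $F$. The prime $2$ is a square but not a fourth power modulo $\ell$, so it factors into two primes of norm $2^{d/2}$. A prime $p'\in(z,y]$ that does not split completely contributes at most $d/p'^2$ to $T(y)$. With (\ref{fewsplit}), these facts give $T(y)\ll1$ and
$$\sum_\p\beta_\p\ll2^{-1.49d}+3^{-1.99d}+dz^{-0.99}\ll2^{-1.49d}.$$
Since $\#\Cl_F^+[2]=1$, Proposition \ref{upper} yields $R(F)\ll(\sqrt6\cdot2^{-1.49})^d\le0.9^d$.
\end{proof}

We close with the case that we have not been able to settle. Let $F$ be totally complex of large degree, with odd class number, a moderate discriminant, and no proper subfield other than $\Q$. Up to the Euler products, (\ref{ratio}) gives a $D_4$ bias as soon as $F$ has a quadratic extension with $D_{L/F}$ well below $6^{r_2/2}\approx2.45^{r_2}$. If the residue symbols of the units behaved randomly, there would be one with $D_{L/F}$ near $2^{r_2}$. This suggests that $R(F)$ is typically of size about $(3/2)^{r_2}$. The pigeonhole argument of Lemma \ref{chars} guarantees only a discriminant near $4^{r_2}$, so this prediction remains a heuristic.

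\end{document}
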